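\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,parskip,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}_{\mathrm{train}}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\hfdp}{\widehat{\mathrm{FDP}}}
\newcommand{\wmax}{w_{\max}}

\title{Adaptive conformal selection under covariate shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

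\begin{document}
\maketitle

\begin{abstract}
Adaptive conformal selection \citep[ACS;][]{gui2025} lets an analyst reorder candidates while inspecting the data, and controls the false discovery rate (FDR) if the labeled and test data are exchangeable. This paper extends the guarantee to covariate shift with an arbitrary known likelihood ratio. Only the stopping rule changes: we add a small random weight to the estimate of the false discovery proportion. The resulting procedure controls the FDR in finite samples, needs no pruning, and coincides with ACS when there is no shift. We bound the cost of the correction and show that its rate, $n^{-1/2}$ for $n$ calibration units, is optimal in the worst case. We also determine how badly the standard uncorrected method can fail. For $m$ test units and level $\alpha\ge 1/m$, the worst-case FDR of the Benjamini--Hochberg procedure with weighted conformal p-values is $(1+o(1))\min\{1,\alpha\log\log m\}$ as $m\to\infty$.
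\end{abstract}

\section{Introduction}

We consider the task of shortlisting units whose unobserved outcomes are favorable, with the help of a prediction model and some labeled data. Conformal selection \citep{jin2023a} controls the FDR of such a shortlist when the ranking of the candidates is fixed beforehand. \citet{gui2025} showed that the ranking may be revised as the data are revealed. Their procedure, ACS, allows one to refit a model, switch to another, or favor diverse candidates in the middle of the analysis.

The main theorem of \citet{gui2025} assumes that labeled and test units are exchangeable. This can fail in both of their motivating applications:
\begin{itemize}
\item[(1)] In drug discovery, the compounds with measured affinities are those that chemists chose to assay, so they need not resemble the library being screened.
\item[(2)] In language model deployment, annotation effort is often concentrated on particular kinds of prompts, so the labeled prompts differ from the incoming ones.
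\end{itemize}
Both are commonly modeled as covariate shift. The existing exact methods for this setting do not let the analyst update the ranking interactively, and they may prune the selection set after it is formed \citep{jin2023b,lee2024}. This leads to the following question:
\begin{quote}
\emph{Can an analyst screen candidates interactively under covariate shift, keep every candidate that remains at the end, and still control the FDR exactly? If so, at what cost?}
\end{quote}

\subsection{Weighted adaptive conformal selection}

We answer this question with \emph{weighted ACS (WACS)}. It follows the screening protocol of ACS, but its stopping rule weights the calibration units by the likelihood ratio and includes one fictitious null unit of random weight. Our results are as follows.
\begin{itemize}
\item \textbf{Exact FDR control.} WACS controls the FDR at level $\alpha$ for every analyst, all sample sizes and all positive weights (Theorem~\ref{thm:main}). Constant weights give back Theorem~1 of \citet{gui2025}.
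\item \textbf{Optimal cost.} WACS selects at least what the natural plug-in rule selects at a slightly lower level. The expected relative reduction in level is of order at most $\sqrt{\Delta m/(\alpha nr)}$, where $\Delta$ is the range of the weights and $r$ is the number of selections (Proposition~\ref{prop:loss}). For bounded weights and $r\asymp m$ this is $(\alpha n)^{-1/2}$, and no valid procedure has a better worst-case rate (Theorem~\ref{thm:lower}).
\item \textbf{Sharp failure of unit-specific weighting.} The Benjamini--Hochberg (BH) procedure with weighted conformal p-values inflates the FDR by the factor $(1+o(1))\log\log m$ in the worst case, until the FDR reaches one (Theorem~\ref{thm:bh}). This happens even with a likelihood ratio bounded by $2$.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} gives the setting and reviews earlier work. Section~\ref{sec:method} defines WACS and states its guarantee, and Section~\ref{sec:cost} studies the cost of the shift. Section~\ref{sec:disc} describes what remains open. All proofs are in the appendices.

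\section{Preliminaries}\label{sec:prelim}

\subsection{Problem setup}

We have a possibly empty training set $\cD$, $n\ge1$ labeled calibration units and $m\ge1$ test units. (Our $n$ is $n-k$ in \citealp{gui2025}.) Shuffle the $N=n+m$ calibration and test units uniformly, and denote them by $Z_i=(X_i,Y_i)$, $i\in[N]$. Let $\cT\subset[N]$ be the set of test indices and $A_i=\ind\{i\in\cT\}$.

Each unit has an observed property set $\cC_i$, which we regard as part of $X_i$. The \emph{null} units, which we do not want to select, form the set $\cH_0=\{i\in[N]:Y_i\in\cC_i\}$. For a selection $\cS\subseteq\cT$,
\[
\fdr(\cS)=\EE\bigg[\frac{|\cS\cap\cH_0|}{|\cS|\vee1}\bigg].
\]
We use a form of weighted exchangeability \citep{tibshirani2019}.

\begin{assumption}\label{ass}
There is a function $w^*$ with values in $(0,\infty)$ such that, with $w_i^*=w^*(X_i)$,
\[
\PP(\cT=B\mid \cD,Z_1,\dots,Z_N)\ \propto\ \prod_{i\in B}w^*_i,\qquad B\subset[N],\ |B|=m.
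\]
\end{assumption}

Exchangeable data satisfy Assumption~\ref{ass} with $w^*\equiv1$. The assumption also holds in the \emph{i.i.d.\ covariate shift model}, where $\cD$, the calibration data and the test data are independent, the latter two are i.i.d.\ from $\sP$ and $\sQ$ respectively, and $(d\sQ/d\sP)(x,y)=w^*(x)$. Indeed, given $\cT=B$, the shuffled data have density $\prod_{i\in B}w^*(x_i)$ with respect to $\sP^{\otimes N}$.

\subsection{Background: adaptive conformal selection}

ACS removes units one at a time, in an order $\pi(1),\pi(2),\dots$ chosen by the analyst, who learns $A_i$ when unit $i$ is removed. After $\ell\ge0$ steps, write
\[
U_\ell=[N]\setminus\{\pi(1),\dots,\pi(\ell)\},\qquad P_\ell=U_\ell\cap\cT,\qquad N_\ell^-=(U_\ell\cap\cH_0)\setminus\cT
\]
for the unscreened units, the test units among them, and the null calibration units among them. ACS returns $P_\ell$ at the first step at which
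\begin{equation}\label{eq:acs}
\frac{m}{|P_\ell|\vee1}\cdot\frac{1+|N_\ell^-|}{n+1}\le\alpha .
\end{equation}
\citet[Theorem~1]{gui2025} prove that $\fdr\le\alpha$ for exchangeable data, provided that the analyst is not told which of the units in $N_\ell^-\cup P_\ell$ are test units. Their proof applies optional stopping to $|P_\ell\cap\cH_0|/(1+|N_\ell^-|)$.

\subsection{Related work}\label{sec:related}

Interactive testing by masking was developed by \citet{lei2018} and \citet{yang2021}, on which ACS builds. For selection under covariate shift, \citet{jin2023b} introduced weighted conformal p-values and obtained exact FDR control by a pruning step. \citet{lee2024}, \citet{lee2025} and \citet{bai2026} obtain exact control through weighted e-values. To our knowledge, no earlier method covers interactive screening under covariate shift. Our Lemma~\ref{lem:loo} uses the leave-one-out argument of these works; see also \citet{barber2020}.

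\citet{jin2023b} left open whether BH with weighted conformal p-values controls the FDR. \citet{lim2026}, the closest work to our Section~\ref{sec:cost}, recently showed that it does not. When the ratio $B$ of the largest to the smallest weight is at most $n$, Lim bounds the relative excess by a quantity of order $\sqrt{Bm/(n\alpha)}$, provided that this is small, and derives a deflated BH level that is valid for a fixed score. Lim also gives examples with excess of order $n^{-1/2}$, and the largest FDR found in that paper's numerical searches is about $1.5\alpha$. Without restrictions on the weights, the best upper bound we know of is $\alpha\sum_{k\le m}1/k$ \citep{by2001}. Proposition~\ref{prop:loss} gains a factor $\sqrt r$ over the order of Lim's deflation and holds for interactive analysts. Theorem~\ref{thm:bh} identifies the unrestricted worst case, including its constant.

The random padding is borrowed from differential privacy. A noisy stopping threshold is the basis of the sparse vector technique \citep{dwork2014}. Coupling the noise across scales, so that one pays only for the scale at which one stops, is due to \citet{koufogiannis2016} and \citet{ligett2017}. We use a one-sided version, built from a decomposition of the exponential law that appears in \citet{gaver1980}. In private multiple testing \citep{dwork2021} the FDR is controlled in spite of the noise, whereas here the noise is what gives control.

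\section{Weighted adaptive conformal selection}\label{sec:method}

\subsection{Warm-up: the plug-in rule}

Let $w_1,\dots,w_N>0$ be the weights used by the algorithm, ideally $w_i=w_i^*$. They may depend on $\cD$ and on the shuffled covariates, but not on $\cT$. Set
\[
\wmax=\max_{i\in[N]}w_i,\qquad \Delta=\wmax-\min_{i\in[N]}w_i,\qquad W=\sum_{i\notin\cT}w_i,\qquad W_\ell=\sum_{i\in N_\ell^-}w_i .
\]
For $P_\ell\ne\emptyset$, the natural weighted version of \eqref{eq:acs} is
\begin{equation}\label{eq:plug}
\hfdp_0(\ell)=\frac{m}{|P_\ell|}\cdot\frac{\wmax+W_\ell}{\wmax+W}.
\end{equation}
The \emph{plug-in rule} at level $\beta$ returns $P_\ell$ at the first step with $\hfdp_0(\ell)\le\beta$, and the empty set if there is none.

The martingale proof does not extend to this rule. When the weights are generic, the sum $W_\ell$ determines the set $N_\ell^-$, so a filtration that contains it hides nothing. In fact the plug-in rule does not control the FDR (Theorem~\ref{thm:lower}).

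However, the information that leaks has a simple form. Suppose that an unscreened null test unit trades places with an unscreened null calibration unit. The analyst sees no difference, and the sums $W,W_0,\dots,W_\ell$ all move by \emph{the same amount}, which is at most $\Delta$ in absolute value. A random term added to both parts of the fraction in \eqref{eq:plug} can therefore hide the trade.

\subsection{WACS: the general framework}

\paragraph{Initialization.} For $r\in[m]$, let
\[
\kappa_r=\frac{\alpha(n+1)r}{m},\qquad \lambda_r=\sqrt{\Delta\kappa_r},\qquad \theta_r=\sqrt{\Delta/\kappa_r}.
\]
If the weights have mean one under $\sP$, then $\kappa_r$ is roughly the null calibration weight that can be tolerated with $r$ selections. We recommend this scaling, but validity does not depend on it. Independently of everything else, draw independent variables $E_s\sim\mathrm{Exp}(1)$ and $B_s\sim\mathrm{Bernoulli}(1-\sqrt{1-1/s})$ for $s\in[m]$, and set
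\begin{equation}\label{eq:noise}
\xi_r=\sum_{s=1}^r\lambda_sB_sE_s .
\end{equation}
This sequence has independent increments, and $\xi_r$ is exponential with mean $\lambda_r$ (Lemma~\ref{lem:noise}).

\paragraph{Adaptive screening.} The analyst may choose $\pi(\ell+1)\in U_\ell$ in any way that is measurable with respect to
\begin{equation}\label{eq:filt}
\cG_\ell=\sigma\Big(\omega,\ \cD,\ (Z_i)_{i\in[N]},\ \cT\setminus\cH_0,\ (\pi(t),A_{\pi(t)})_{t\le\ell}\Big),
\end{equation}
where $\omega$ is an independent random seed. This $\sigma$-algebra is larger than what a real analyst knows. It contains the filtration of \citet{gui2025}, including the counts $|P_\ell|$ and $|N_\ell^-|$, as well as any labels acquired for screened test units. Their strategies for refitting, model selection and diversification are thus all allowed. The noise, the sums $W$ and $W_\ell$, and the estimate below are not shown to the analyst, who is told only whether to continue.

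\paragraph{Stopping rule.} With $r=|P_\ell|\ge1$, define
\begin{equation}\label{eq:est}
\hfdp(\ell)=e^{\theta_r}\cdot\frac{m}{r}\cdot\frac{\wmax+\xi_r+W_\ell}{\wmax+\xi_r+W}.
\end{equation}
Let $T$ be the first step at which $P_\ell=\emptyset$ or $\hfdp(\ell)\le\alpha$. WACS returns $\cS_{\mathrm{WACS}}=P_T$; see Algorithm~\ref{alg}. For constant weights we have $\Delta=0$, so $\xi_r=\theta_r=0$ and \eqref{eq:est} is exactly the estimate in \eqref{eq:acs}.

\begin{algorithm}[ht]
\caption{WACS: weighted adaptive conformal selection}\label{alg}
\begin{algorithmic}[1]
\Require Calibration data, test covariates, weights, level $\alpha$.
\State Shuffle the units, draw $\xi_1,\dots,\xi_m$ as in \eqref{eq:noise}, and set $\ell=0$.
\While{$P_\ell\neq\emptyset$ and $\hfdp(\ell)>\alpha$}
\State Let the analyst choose $\pi(\ell+1)\in U_\ell$ from the information in $\cG_\ell$.
\State Reveal $A_{\pi(\ell+1)}$ and increase $\ell$ by one.
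\EndWhile
\Ensure The set $P_\ell$.
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical guarantees}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that the analyst obeys \eqref{eq:filt}. For every $\alpha\in(0,1)$, WACS with weights proportional to $w^*$ satisfies $\fdr(\cS_{\mathrm{WACS}})\le\alpha$. With general weights,
\[
\fdr(\cS_{\mathrm{WACS}})\le\alpha\,\EE[\Gamma],\qquad \Gamma=\frac{\max_{i\in[N]}w_i^*/w_i}{\min_{i\in[N]}w_i^*/w_i}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}; here is the idea. Fix $m-1$ of the test units, and compare the data sets in which the last test unit is a null unit $j$, for the different possible $j$. Until $j$ is screened, the analyst behaves identically in all of them. Their stopping rules differ only in that the noise is shifted by $\wmax-w_j\in[0,\Delta]$. Such a shift multiplies the probability of stopping at a given step, with $r$ selections, by at most $e^{\theta_r}$. The first factor in \eqref{eq:est} pays for this.

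\begin{remark}[Extreme weights]
Units whose weights exceed a cap, chosen from the shuffled covariates, may be screened first, with the stopping rule switched on only afterwards. Then $\wmax$ and $\Delta$ may be computed from the other units. The proof is unchanged, since it needs $\wmax-w_j\in[0,\Delta]$ only for units $j$ that can be selected.
\end{remark}

\begin{remark}[A deterministic variant]\label{rem:det}
Our proof also shows that weighted conformal e-values, as in \citet{lee2024}, remain valid under interactive screening. For $j\in\cT$, let $T_j$ be the first step at which \eqref{eq:plug}, with $w_j$ in place of $\wmax$, is at most $\alpha$. Put $e_j=\ind\{j\in U_{T_j}\}(w_j+W)/(w_j+W_{T_j})$, or $e_j=0$ if there is no such step. The e-BH procedure \citep{wang2022} applied to these values obeys the bounds of Theorem~\ref{thm:main}; see Appendix~\ref{app:main}. It uses no noise, but it may discard unscreened units, and we have no analogue of Proposition~\ref{prop:loss} for it.
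\end{remark}

\section{The cost of covariate shift}\label{sec:cost}

\subsection{Comparison with the plug-in rule}

Since $\hfdp\ge\hfdp_0$, WACS selects a subset of what the plug-in rule selects at the same level. To measure the difference, continue the analyst's strategy until all units are screened. For any $\cS\subseteq\cT$, define its \emph{level loss}
\[
L(\cS)=\max\Big\{\big(1-\hfdp_0(\ell)/\alpha\big)_+ : P_\ell\not\subseteq\cS\Big\}\in[0,1],
\]
with $\max\emptyset=0$. Thus $\cS$ contains the plug-in selection at every level below $(1-L(\cS))\alpha$.

\begin{proposition}\label{prop:loss}
Fix any data set and any screening order. Suppose that the plug-in rule at level $\alpha/2$ selects $r_*\ge1$ units, and let $\nu=(n+1)/(\wmax+W)$. Averaging over the noise only,
\[
\EE\big[L(\cS_{\mathrm{WACS}})\big]\le 2(1+\nu)\sqrt{\frac{\Delta\,m}{\alpha(n+1)\,r_*}} .
\]
\end{proposition}

No regularity of the path $\ell\mapsto\hfdp_0(\ell)$ is needed, and there is no logarithmic factor for the number of steps. With bounded weights of mean one, $\nu$ is close to $1$ for large $n$. If a constant fraction of the test units is selected, the loss is then $O((\alpha n)^{-1/2})$.

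\subsection{Optimality of the rate}

For exchangeable data the level loss can be zero, since ACS is itself the plug-in rule. Under covariate shift a loss of order $(\alpha n)^{-1/2}$ is unavoidable, whether or not one allows pruning or randomization.

\begin{theorem}\label{thm:lower}
There are absolute constants $M,c,C>0$ with the following property. For $\alpha\in(0,1/4]$ and $m\ge n\ge n_0(\alpha)$, there is an i.i.d.\ covariate shift model with $w=w^*\in[1/2,M]$, and a fixed screening order, such that:
\begin{itemize}
\item[(i)] every selection $\cS$ computed from the calibration data, the test covariates and independent randomness satisfies
\[
\fdr(\cS)\ge\alpha\Big(1+\frac{c}{\sqrt{\alpha n}}-C\,\EE[L(\cS)]\Big);
\]
\item[(ii)] $\EE[L(\cS_{\mathrm{WACS}})]\le C/\sqrt{\alpha n}$.
\end{itemize}
\end{theorem}

By (i), $\fdr(\cS)\le\alpha$ forces $\EE[L(\cS)]\ge c/(C\sqrt{\alpha n})$. In particular the plug-in rule, which has $L=0$, is invalid. In the construction, a fluctuation of the calibration weight decides between two distant stopping points. This is the mechanism that \citet{lim2026} identified for BH; Theorem~\ref{thm:lower} turns it into a bound for all procedures.

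\subsection{Unit-specific weights}

One may hope to avoid $\wmax$ by charging each test unit only its own weight. For a fixed score $s$, with small values being promising, this gives the weighted conformal p-values of \citet{jin2023b} in their clipped form, with ties counted conservatively:
\begin{equation}\label{eq:p}
p_j=\frac{w_j+W(s(X_j))}{w_j+W},\qquad W(y)=\sum_{i\in\cH_0\setminus\cT}w_i\ind\{s(X_i)\le y\}.
\end{equation}
Let $\Psi(\alpha,m)$ be the supremum of the FDR of BH \citep{bh1995} at level $\alpha$ applied to \eqref{eq:p}. The supremum is over all $n$, all real-valued scores, and all i.i.d.\ covariate shift models, with $w=w^*$.

\begin{theorem}\label{thm:bh}
As $m\to\infty$, uniformly in $\alpha\in[1/m,1)$,
\[
\Psi(\alpha,m)=(1+o(1))\min\{1,\ \alpha\log\log m\}.
\]
The lower bound is attained by models with $d\sQ/d\sP\le2$. It also holds for the tie-randomized p-values of \citet{jin2023b}, and for the plug-in rule with $\wmax$ replaced by $\max_{i\in U_\ell}w_i$.
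\end{theorem}

For every fixed $\alpha$, the worst-case FDR thus tends to one, so lowering the level by a constant factor does not repair these methods. On the other hand, $\log\log m$ grows very slowly, which is consistent with the good empirical behavior reported by \citet{jin2023b}.

\section{Discussion}\label{sec:disc}

We have shown that the guarantee of ACS extends to covariate shift, at a cost whose worst-case rate is optimal. The results are theoretical, and we have not compared the power of WACS with that of existing fixed-score methods. Three questions remain.

\paragraph{Removing the noise.} WACS is randomized when the weights are unequal. Remark~\ref{rem:det} gives a deterministic procedure with exact control, but we do not know whether a deterministic rule can also attain the bound in Proposition~\ref{prop:loss}.

\paragraph{Finer optimality.} Theorem~\ref{thm:lower} concerns the level loss in the worst case, for weights whose range is a large constant. It does not show that the dependence on $\Delta$ is optimal as $\Delta\to0$. The upper bound in Theorem~\ref{thm:bh} is proved for fixed scores only.

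\paragraph{Estimated weights.} The factor $\Gamma$ in Theorem~\ref{thm:main} measures the largest error in the weights. A bound in terms of their average error would be more useful when the likelihood ratio is learned.

\begin{thebibliography}{99}\small
\bibitem[Bai and Jin(2026)]{bai2026} Bai, T. and Jin, Y. (2026). Conformal selective prediction with general risk control. arXiv:2603.24704.
\bibitem[Barber et al.(2020)]{barber2020} Barber, R.~F., Cand\`es, E.~J., and Samworth, R.~J. (2020). Robust inference with knockoffs. \emph{Ann. Statist.}, 48.
\bibitem[Benjamini and Hochberg(1995)]{bh1995} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 57.
\bibitem[Benjamini and Yekutieli(2001)]{by2001} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 29.
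\bibitem[Dwork and Roth(2014)]{dwork2014} Dwork, C. and Roth, A. (2014). The algorithmic foundations of differential privacy. \emph{Found. Trends Theor. Comput. Sci.}, 9.
\bibitem[Dwork et al.(2021)]{dwork2021} Dwork, C., Su, W.~J., and Zhang, L. (2021). Differentially private false discovery rate control. \emph{J. Privacy Confid.}, 11.
\bibitem[Gaver and Lewis(1980)]{gaver1980} Gaver, D.~P. and Lewis, P.~A.~W. (1980). First-order autoregressive gamma sequences and point processes. \emph{Adv. Appl. Probab.}, 12.
\bibitem[Gui et al.(2025)]{gui2025} Gui, Y., Jin, Y., Nair, Y., and Ren, Z. (2025). ACS: An interactive framework for conformal selection. arXiv:2507.15825.
\bibitem[Jin and Cand\`es(2023a)]{jin2023a} Jin, Y. and Cand\`es, E.~J. (2023a). Selection by prediction with conformal p-values. \emph{J. Mach. Learn. Res.}, 24.
\bibitem[Jin and Cand\`es(2023b)]{jin2023b} Jin, Y. and Cand\`es, E.~J. (2023b). Model-free selective inference under covariate shift via weighted conformal p-values. arXiv:2307.09291.
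\bibitem[Koufogiannis et al.(2016)]{koufogiannis2016} Koufogiannis, F., Han, S., and Pappas, G.~J. (2016). Gradual release of sensitive data under differential privacy. arXiv:1504.00429.
\bibitem[Lee et al.(2025)]{lee2025} Lee, J., Popov, I., and Ren, Z. (2025). Full conformal novelty detection. arXiv:2501.02703.
\bibitem[Lee and Ren(2024)]{lee2024} Lee, J. and Ren, Z. (2024). Boosting e-BH via conditional calibration. arXiv:2404.17562.
\bibitem[Lei and Fithian(2018)]{lei2018} Lei, L. and Fithian, W. (2018). AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Stat. Soc. B}, 80.
\bibitem[Ligett et al.(2017)]{ligett2017} Ligett, K., Neel, S., Roth, A., Waggoner, B., and Wu, Z.~S. (2017). Accuracy first: selecting a differential privacy level for accuracy-constrained ERM. arXiv:1705.10829.
\bibitem[Lim(2026)]{lim2026} Lim, R. (2026). Almost controlled: the FDR of Benjamini--Hochberg on weighted conformal p-values. arXiv:2611.21509.
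\bibitem[Tibshirani et al.(2019)]{tibshirani2019} Tibshirani, R.~J., Barber, R.~F., Cand\`es, E.~J., and Ramdas, A. (2019). Conformal prediction under covariate shift. \emph{NeurIPS}, 32.
\bibitem[Wang and Ramdas(2022)]{wang2022} Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values. \emph{J. R. Stat. Soc. B}, 84.
\bibitem[Yang et al.(2021)]{yang2021} Yang, C.-Y., Lei, L., Ho, N., and Fithian, W. (2021). BONuS: Multiple multivariate testing with a data-adaptive test statistic. arXiv preprint.
\end{thebibliography}

\appendix
\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Condition on $\omega$, $\cD$ and $Z_1,\dots,Z_N$. Then $\cH_0$ and all the weights are fixed, and only $\cT$ and the noise are random. The analyst is a deterministic map from $\cT\setminus\cH_0$ and the history $(\pi(t),A_{\pi(t)})_{t\le\ell}$ to the next index. Write $\EE_B$ for the expectation over the noise when $\cT=B$. We use two lemmas, proved in Appendix~\ref{app:lemmas}.

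\begin{lemma}\label{lem:loo}
Suppose that a selection rule $\cS$ satisfies, for every $I\subset[N]$ with $|I|=m-1$,
\begin{equation}\label{eq:budget}
\sum_{j\in\cH_0\setminus I}w_j\,\EE_{I\cup\{j\}}\bigg[\frac{\ind\{j\in\cS\}}{|\cS|\vee1}\bigg]\le\frac{\alpha}{m}\sum_{i\notin I}w_i .
\end{equation}
Then its conditional FDR is at most $\alpha\Gamma$.
\end{lemma}

\begin{lemma}\label{lem:noise}
The variable $\xi_r$ is exponential with mean $\lambda_r$, and is zero if $\Delta=0$. For every $\delta\in[0,\Delta]$ and measurable $f\ge0$,
\[
\EE f(\xi_r+\delta,\dots,\xi_m+\delta)\le e^{\theta_r}\,\EE f(\xi_r,\dots,\xi_m).
\]
\end{lemma}

It suffices to verify \eqref{eq:budget}. Fix $I$, and put $J=\cH_0\setminus I$ and $W'=\sum_{i\notin I}w_i$. We may assume that $J\neq\emptyset$.

\paragraph{A common run.} For all $j\in J$, the test set $I\cup\{j\}$ has the same non-null part $I\setminus\cH_0$. Give the analyst this set, never stop, and answer $\ind\{i\in I\}$ whenever a unit $i$ is screened. Let $U'_\ell$ be the unscreened set in this run. We use only the steps $\ell$ with $J\cap U'_\ell\neq\emptyset$.

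Fix $j\in J$. The answers in this run are the correct ones for $\cT=I\cup\{j\}$ at every unit except $j$. By induction on the step, the common run and the true run for $\cT=I\cup\{j\}$ screen the same units, up to and including the step at which $j$ is screened. Hence $j\in U_\ell$ if and only if $j\in U'_\ell$. In that case, for all $t\le\ell$,
\begin{equation}\label{eq:common}
|P_t|=r_t:=1+|I\cap U'_t|,\qquad W_t=W'_t-w_j,\qquad W=W'-w_j,
\end{equation}
where $W'_t=\sum_{i\in J\cap U'_t}w_i$. The quantities $r_t$, $W'_t$ and $W'$ do not depend on $j$ or on the noise.

\paragraph{A common stopping rule.} For $x\in[0,\infty)^m$, let $\tau(x)$ be the first step $\ell$ of the common run at which
\begin{equation}\label{eq:tau}
e^{\theta_{r_\ell}}\cdot\frac{m}{r_\ell}\cdot\frac{x_{r_\ell}+W'_\ell}{x_{r_\ell}+W'}\le\alpha,
\end{equation}
with $\tau(x)=\infty$ if there is none. Let $\delta_j=\wmax-w_j\in[0,\Delta]$, and let $\xi+\delta_j$ be the vector obtained by adding $\delta_j$ to every coordinate of $\xi$. By \eqref{eq:est} and \eqref{eq:common}, if $\cT=I\cup\{j\}$ and $j\in U'_\ell$, then $T=\ell$ if and only if $\tau(\xi+\delta_j)=\ell$.

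Since $r_t\ge r_\ell$ for $t\le\ell$, the event $\{\tau(x)=\ell\}$ depends only on $x_{r_\ell},\dots,x_m$. Lemma~\ref{lem:noise} therefore shows that the left side of \eqref{eq:budget} equals
\[
\sum_\ell\sum_{j\in J\cap U'_\ell}\frac{w_j}{r_\ell}\,\PP\big(\tau(\xi+\delta_j)=\ell\big)
\ \le\ \sum_\ell\frac{e^{\theta_{r_\ell}}W'_\ell}{r_\ell}\,\PP\big(\tau(\xi)=\ell\big).
\]
Because $W'_\ell\le W'$, we have $(x+W'_\ell)/(x+W')\ge W'_\ell/W'$ for all $x\ge0$. So whenever $\PP(\tau(\xi)=\ell)>0$, inequality \eqref{eq:tau} gives $e^{\theta_{r_\ell}}W'_\ell/r_\ell\le\alpha W'/m$. The probabilities sum to at most one, which proves \eqref{eq:budget}. Lemma~\ref{lem:loo} and an outer expectation complete the proof. \qed

\paragraph{Proof of Remark~\ref{rem:det}.} Let $\tau_0$ be the first step of the common run with $mW'_\ell/(r_\ell W')\le\alpha$. By \eqref{eq:common}, when $\cT=I\cup\{j\}$ we have $e_j=\ind\{j\in U'_{\tau_0}\}W'/W'_{\tau_0}$, or $e_j=0$ if there is no such step. Thus $\sum_{j\in J}w_je_j\le W'$. Every unit $j$ selected by e-BH has $e_j\ge m/(\alpha|\cS|)$, so \eqref{eq:budget} holds. \qed

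\subsection{Proof of Proposition~\ref{prop:loss}}

Write $L=L(\cS_{\mathrm{WACS}})$. If $\Delta=0$ then $L=0$, so assume $\Delta>0$. Fix $\varepsilon\in(0,1/2]$, and let $\ell$ be the first step with $\hfdp_0(\ell)\le(1-\varepsilon)\alpha$. This step does not depend on the noise, and $r=|P_\ell|\ge r_*$. By Lemma~\ref{lem:noise}, $E=\xi_r/\lambda_r$ is standard exponential. Using $m/r=\alpha(n+1)/\kappa_r$ and $\lambda_r/\kappa_r=\theta_r$, we get
\[
\hfdp(\ell)\le e^{\theta_r}\Big(\hfdp_0(\ell)+\frac{m}{r}\cdot\frac{\xi_r}{\wmax+W}\Big)\le\alpha e^{\theta_r}(1-\varepsilon+\nu\theta_rE).
\]
If $\hfdp(\ell)\le\alpha$, then $\cS_{\mathrm{WACS}}\supseteq P_t$ for all $t\ge\ell$, and so $L\le\varepsilon$. Hence $L>\varepsilon$ implies $1-\varepsilon+\nu\theta_rE>e^{-\theta_r}\ge1-\theta_r$. Since $\theta_r\le\theta_{r_*}$, it follows that $\PP(L>\varepsilon)\le\PP(\theta_{r_*}(1+\nu E)>\varepsilon)$. Finally,
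\[
\EE[L]\le2\int_0^{1/2}\PP(L>\varepsilon)\,d\varepsilon\le2(1+\nu)\theta_{r_*}. \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The model.} Let $a\in(0,1/4]$ and $M\ge2$ be absolute constants, chosen below. Put $\gamma=\sqrt{M/(\alpha an)}$, and take $n$ large enough that $\gamma\le1/2$. Under $\sQ$, let $X$ be uniform on $[0,1]$. Set $w=M$ on $(a,2a]$ and $w=(1-a)/(1-a/M)\in[3/4,1]$ elsewhere. Under $\sP$, let $X$ have density $1/w$. Under both laws, a unit with $X=x$ is null with probability
\[
\eta(x)=\begin{cases}2\alpha x/a,& 0\le x\le a,\\ \alpha(1+2\gamma),& a<x\le2a,\\ 1,& x>2a.\end{cases}
\]
Then $H(x)=\int_0^x\eta$ satisfies $H(x)=\alpha x^2/a$ on $[0,a]$, and $H(2a)=2a\alpha(1+\gamma)$.

Units are screened in decreasing order of $X$. Let $P(x)=\{j\in\cT:X_j\le x\}$, and let $\phi(x)$ be the value of \eqref{eq:plug} when the unscreened set is $\{i:X_i\le x\}$. Let $f(\cS)$ be the average of $\eta(X_j)$ over $j\in\cS$, with $f(\emptyset)=0$. The rules in (i) do not use the test outcomes, so $\fdr(\cS)=\EE f(\cS)$.

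\paragraph{Fluctuations.} Define $\widehat F(x)=|P(x)|/m$, $\widehat H(x)=m^{-1}\sum_{j\in P(x)}\eta(X_j)$ and $\widehat W(x)=n^{-1}\sum_{i\in\cH_0\setminus\cT}w_i\ind\{X_i\le x\}$. Their means are $x$, $H(x)$ and $H(x)$. Let
\[
D=\sup_{x\le2a}\frac{|\widehat F(x)-x|}{a}+\sup_{x\le2a}\frac{|\widehat H(x)-H(x)|}{\alpha a}+\sup_{x\le a}\frac{|\widehat W(x)-H(x)|}{\alpha a}+\Big|\frac Wn-1\Big|+\frac{M}{\alpha an}.
\]
For $k$ i.i.d.\ pairs $(X_i,g_i)$, symmetrization and Doob's $L^2$ inequality give
\[
\EE\sup_x\Big|\frac1k\sum_{i=1}^k g_i\ind\{X_i\le x\}-\EE[g_1\ind\{X_1\le x\}]\Big|\le4\sqrt{\EE[g_1^2]/k}.
\]
For the three suprema in $D$, the second moments are at most $2a$, $8\alpha^2a$ and $\alpha a$. Also $\mathrm{Var}_{\sP}(w)=\EE_{\sQ}w-1\le aM$. Since $m\ge n$, we obtain
\begin{equation}\label{eq:ED}
\EE[D]\le\gamma\,(21M^{-1/2}+a+\gamma).
\end{equation}

Now $\phi(x)=(\wmax/n+\widehat W(x))/\{\widehat F(x)(\wmax+W)/n\}$ and $f(P(x))=\widehat H(x)/\widehat F(x)$. So there is an absolute constant $C_2\ge1$, independent of $a$ and $M$, such that whenever $D\le1/10$,
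\begin{equation}\label{eq:approx}
|\phi(ua)/\alpha-u|\le C_2D,\qquad |f(P(ua))/\alpha-u|\le C_2D\qquad\text{for } u\in[1/4,1].
\end{equation}

Let $\mathcal E$ be the event that $(a,2a]$ contains at most $\gamma^{-2}(1-2\gamma)$ null calibration units. This count is binomial, with mean $\gamma^{-2}(1+2\gamma)$ and success probability tending to $\alpha a/M\le1/32$. The threshold is $4/\gamma$ below the mean. By the central limit theorem, $\PP(\mathcal E)\ge p_0:=\Phi(-5)$ for large $n$, where $\Phi$ is the standard normal distribution function. On $\mathcal E$ we have $\widehat W(2a)-\widehat W(a)\le\alpha a(1-2\gamma)$. After enlarging $C_2$, we thus have, on $\mathcal E\cap\{D\le1/10\}$,
\begin{equation}\label{eq:approx2}
\phi(2a)/\alpha\le1-\gamma+C_2D,\qquad f(P(2a))/\alpha\ge1+\gamma-C_2D .
\end{equation}

\paragraph{Proof of (i).} Write $L=L(\cS)$ and $C_1=10C_2$. We claim that
\begin{equation}\label{eq:claim}
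f(\cS)/\alpha\ge1-C_1(L+D)+\frac\gamma2\,\ind\{\mathcal E,\ L+D\le\gamma/C_1\}.
\end{equation}
This is trivial if $L+D>1/C_1$. Otherwise, take $u=1-L-2C_2D\ge1/2$. Since $D>0$, \eqref{eq:approx} gives $\phi(ua)<(1-L)\alpha$, and hence $P(ua)\subseteq\cS$. Every unit outside $P(ua)$ has $\eta\ge\alpha$, while $f(P(ua))\ge\alpha(1-L-3C_2D)$. Therefore $f(\cS)\ge\alpha(1-C_1(L+D))$.

If moreover $\mathcal E$ holds and $L+D\le\gamma/C_1$, then \eqref{eq:approx2} gives $\phi(2a)<(1-L)\alpha$ and $f(P(2a))\ge\alpha(1+\gamma/2)$. So $P(2a)\subseteq\cS$. All other units have $\eta=1$, and thus $f(\cS)\ge\alpha(1+\gamma/2)$. This proves \eqref{eq:claim}.

Taking expectations and using Markov's inequality,
\[
\fdr(\cS)/\alpha\ge1+\tfrac12p_0\gamma-\tfrac32C_1\EE[L+D].
\]
By \eqref{eq:ED}, we can fix $M$ large and $a$ small so that $\EE[D]\le p_0\gamma/(6C_1)$ for large $n$. Then $\fdr(\cS)/\alpha\ge1+p_0\gamma/4-\frac32C_1\EE[L]$, which is (i).

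\paragraph{Proof of (ii).} If $D\le1/C_1$, then $\phi(a/4)\le\alpha/2$ by \eqref{eq:approx}, so $r_*\ge m\widehat F(a/4)\ge am/8$. Also $\nu\le3$ and $\Delta\le M$. Proposition~\ref{prop:loss} then bounds the conditional expectation of the loss by $8\sqrt8\,\gamma$. The complementary event has probability at most $C_1\EE[D]\le\gamma$, and $L\le1$. \qed

\subsection{Proof of Theorem~\ref{thm:bh}}

Here $w=d\sQ/d\sP$, so $\EE_{\sP}w=1$. Fix $\varepsilon\in(0,1/6)$. All limits are taken as $m\to\infty$, uniformly in $\alpha\in[1/m,1)$, and at the end we let $\varepsilon\to0$.

\paragraph{Lower bound: the model.} Set
\[
K=\Big\lfloor\frac{\log m}{4\log\log m}\Big\rfloor,\qquad n=\lceil K^2/\alpha\rceil,\qquad \lambda=\min\{1/\alpha,\ (1-\varepsilon)\log K\}.
\]
The covariate is a type $k\in[K+1]$, and $s(k)=k$. For $k\le K$, let
\[
\sQ\{k\}=q_k=K^{-2(K+1-k)},\qquad \sP\{k\}=\frac1{(1-3\varepsilon)\alpha n},\qquad\text{so that}\qquad w(k)=(1-3\varepsilon)\alpha nq_k .
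\]
Type $K+1$ receives the remaining mass under each law. We have $q_1\ge m^{-1/2}$, $\sum_{k\le K}q_k\le2/K^2$ and $\sum_{k\le K}\sP\{k\}\le2/K$. Hence $w(K+1)\to1$, and $w\le2$ for large $m$.

Units of type $k\le K$ are null with probability $\varphi=(1-3\varepsilon)\alpha\lambda\le1$, and units of type $K+1$ are always null. Since every type is null with probability at least $\varphi$, any rule that does not use the test outcomes satisfies
\begin{equation}\label{eq:any}
\fdr(\cS)\ge\varphi\,\PP(\cS\neq\emptyset).
\end{equation}

\paragraph{Lower bound: BH selects something.} Let $N_k$ be the number of null calibration units of type $k\le K$. These are multinomial counts with cell probabilities $\lambda/n$. Each of the following events has probability tending to one.
\begin{itemize}
\item[(a)] \emph{Some $N_k$ is zero.} The indicators $\ind\{N_k=0\}$ have mean $(1-\lambda/n)^n\ge e^{-\lambda}(1-\lambda^2/n)\ge K^{\varepsilon-1}/2$. They are pairwise negatively correlated, since $1-2\lambda/n\le(1-\lambda/n)^2$. By Chebyshev's inequality, (a) fails with probability at most $2K^{-\varepsilon}$.
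\item[(b)] \emph{For all $k\le K$, $\sum_{l<k}w(l)N_l\le\varepsilon w(k)$.} The sum has mean at most $\lambda w(k)/(K^2-1)$. By Markov's inequality, (b) fails with probability at most $K\lambda/(\varepsilon(K^2-1))$.
\item[(c)] \emph{For all $k\le K$, at least $(1-\varepsilon)mq_k$ test units have type $k$.} By Chebyshev's inequality, this fails with probability at most $K/(\varepsilon^2\sqrt m)$.
\item[(d)] \emph{$W\ge(1-\varepsilon)n$.} The expected fraction of calibration units not of type $K+1$ is at most $2/K$, and $w(K+1)\to1$.
\end{itemize}
On these events, choose $k$ with $N_k=0$. Every test unit $j$ of type $k$ has
\[
p_j\le\frac{(1+\varepsilon)w(k)}{(1-\varepsilon)n}=\frac{(1+\varepsilon)(1-3\varepsilon)}{1-\varepsilon}\,\alpha q_k\le(1-\varepsilon)\alpha q_k .
\]
By (c), BH rejects all these units. Now \eqref{eq:any} and $\log K\sim\log\log m$ give
\[
\fdr\ge(1-o(1))(1-3\varepsilon)(1-\varepsilon)\min\{1,\alpha\log\log m\}.
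\]
Tie-randomized p-values are no larger than \eqref{eq:p}, so the same bound holds for them. For the modified plug-in rule, screen the types in decreasing order. When exactly the units of types at most $k$ remain, the largest unscreened weight is $w(k)$, and the estimate equals $mp_j/|P_\ell|\le\alpha$. So this rule also selects something, and \eqref{eq:any} applies.

\paragraph{Upper bound: reduction.} We may assume $\alpha<1/\log\log m$, as otherwise the bound is trivial. Let $G(t)$ be the probability, given the calibration data, that a test unit is null and has p-value at most $t$. Let $t_r=\alpha r/m$, and let $R_j$ be the number of BH rejections when $p_j$ is replaced by zero. Unit $j$ is rejected if and only if $p_j\le t_{R_j}$, and then $|\cS|=R_j$. Given the calibration data, $R_j$ is independent of unit $j$. As in \citet{lim2026}, it follows that
\begin{equation}\label{eq:red}
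\fdr=\sum_j\EE\bigg[\frac{G(t_{R_j})}{R_j}\bigg]\le\alpha\,\EE\bigg[\max_{r\in[m]}\frac{G(t_r)}{t_r}\bigg].
\end{equation}

With the calibration data held fixed, define for $u>0$
\[
\Lambda(u)=\frac nu\,\sQ\{\text{null},\ w(X)\le u,\ W(s(X))\le u\}.
\]
The function $u\Lambda(u)$ is nondecreasing, and $\Lambda(u)\le1$ for $u\ge n$. If $p_j\le t\le\alpha$, then $(1-\alpha)w_j+W(s(X_j))\le tW$. Hence $G(t)\le u\Lambda(u)/n$ with $u=tW/(1-\alpha)$.

Let $u_k=(1+\varepsilon)^k\alpha n/m$ for $0\le k\le K'$, where $K'=\lceil\log(m/\alpha)/\log(1+\varepsilon)\rceil$, so that $u_{K'}\ge n$. Take $t=t_r\ge\alpha/m$. If $u\le u_0$, then $G(t)/t\le u_0\Lambda(u_0)/(nt)\le\Lambda(u_0)$. If $u>u_0$, then $\Lambda(u)\le1+(1+\varepsilon)\max_k\Lambda(u_k)$. Therefore
\begin{equation}\label{eq:split}
\max_{r\in[m]}\frac{G(t_r)}{t_r}\le\Lambda(u_0)+\frac{W}{n(1-\alpha)}\Big(1+(1+\varepsilon)\max_k\Lambda(u_k)\Big).
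\end{equation}
Number the calibration units $1,\dots,n$. Let $\Lambda^{(i)}$ be defined like $\Lambda$, but with unit $i$ omitted from $W(\cdot)$. Then $\Lambda\le\Lambda^{(i)}$, and $\Lambda^{(i)}$ is independent of $w_i$, which has mean one. By symmetry,
\begin{equation}\label{eq:sb}
\EE\Big[\frac Wn\max_k\Lambda(u_k)\Big]\le\EE\Big[\max_k\Lambda^{(1)}(u_k)\Big].
\end{equation}

\begin{lemma}\label{lem:tail}
For all $u,x>0$, we have $\PP(\Lambda^{(1)}(u)>x)\le(e/\varepsilon)\,e^{-(1-\varepsilon)x}$.
\end{lemma}

\paragraph{Upper bound: conclusion.} Integrating the tail in Lemma~\ref{lem:tail} gives $\EE[\Lambda(u_0)]=O_\varepsilon(1)$. With a union bound, it also gives
\[
\EE\Big[\max_k\Lambda^{(1)}(u_k)\Big]\le\frac{1+\log(e(K'+1)/\varepsilon)}{1-\varepsilon}\le\frac{\log\log m}{1-\varepsilon}+O_\varepsilon(1),
\]
where we used $\alpha\ge1/m$. Combining this with \eqref{eq:red}--\eqref{eq:sb}, $\EE[W]=n$ and $\alpha\to0$, we conclude that
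\[
\fdr\le\Big(\frac{1+\varepsilon}{1-\varepsilon}+o(1)\Big)\,\alpha\log\log m. \tag*{\qed}
\]

\section{Proofs of the lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:loo}}

Write $\rho(B)=\prod_{i\in B}w_i^*$ and $c^*=\sum_{|B|=m}\rho(B)$. The pairs $(B,j)$ with $j\in B\cap\cH_0$ correspond bijectively to the pairs $(I,j)$ with $j\in\cH_0\setminus I$, through $B=I\cup\{j\}$. By Assumption~\ref{ass}, the conditional FDR equals
\[
\frac1{c^*}\sum_{|I|=m-1}\rho(I)\sum_{j\in\cH_0\setminus I}w_j^*\,\EE_{I\cup\{j\}}\bigg[\frac{\ind\{j\in\cS\}}{|\cS|\vee1}\bigg].
\]
Use $w_j^*\le w_j\max_l(w_l^*/w_l)$, then \eqref{eq:budget}, and then $w_i\le w_i^*/\min_l(w_l^*/w_l)$. This gives the upper bound
\[
\frac{\alpha\Gamma}{mc^*}\sum_{|I|=m-1}\rho(I)\sum_{i\notin I}w_i^*=\alpha\Gamma,
\]
because each set of size $m$ appears exactly $m$ times in the double sum. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}

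If $\Delta=0$ there is nothing to prove. Otherwise, put $\lambda_0=0$, so that $\PP(B_s=0)=\lambda_{s-1}/\lambda_s$. For $t\ge0$,
\[
\EE\, e^{-t\lambda_sB_sE_s}=\frac{\lambda_{s-1}}{\lambda_s}+\frac{1-\lambda_{s-1}/\lambda_s}{1+t\lambda_s}=\frac{1+t\lambda_{s-1}}{1+t\lambda_s}.
\]
The product over $s\le r$ telescopes to $1/(1+t\lambda_r)$, which proves the first claim.

The density of $\xi_r+\delta$ is everywhere at most $e^{\delta/\lambda_r}\le e^{\theta_r}$ times that of $\xi_r$. The increments $(\xi_s-\xi_r)_{s>r}$ are independent of $\xi_r$ and are unchanged by the shift. Conditioning on them proves the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}

Let $\mu(y)=(n/u)\,\sQ\{\text{null},\ w(X)\le u,\ s(X)\le y\}$. If $\sup_y\mu(y)\le x$, then $\Lambda^{(1)}(u)\le x$ surely. Otherwise $y_*=\inf\{y:\mu(y)>x\}$ is finite, and $\mu(y_*-)\le x\le\mu(y_*)$.

Let $W^{(1)}(\cdot)$ denote $W(\cdot)$ with unit $1$ omitted. If $W^{(1)}(y_*)>u$, then only scores below $y_*$ contribute to $\Lambda^{(1)}(u)$, so $\Lambda^{(1)}(u)\le\mu(y_*-)\le x$. Thus $\Lambda^{(1)}(u)>x$ implies $\sum_{i=2}^nb_i\le1$, where
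\[
b_i=\frac{w_i}{u}\,\ind\{i\text{ is null},\ w_i\le u,\ s(X_i)\le y_*\}\in[0,1].
\]
The $b_i$ are i.i.d.\ with mean $\beta=\mu(y_*)/n\le1$, so $(n-1)\beta\ge x-1$. By convexity, $\varepsilon^{b}\le1-(1-\varepsilon)b$ for $b\in[0,1]$. Markov's inequality now yields
\[
\PP\Big(\sum_{i=2}^nb_i\le1\Big)\le\varepsilon^{-1}\,\EE\,\varepsilon^{\sum_{i=2}^nb_i}\le\varepsilon^{-1}e^{-(1-\varepsilon)(n-1)\beta}\le\frac e\varepsilon\,e^{-(1-\varepsilon)x}. \tag*{\qed}
\]

\end{document}
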